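\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\newcommand{\htop}{h_{\rm top}}
\newcommand{\hloc}{h_{\rm loc}}
\newcommand{\inter}{\operatorname{int}}

\title{Sharp entropy conditions for the existence of maximal measures of continuous interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We attach to every continuous interval map $f$ an entropy at infinity $h_\infty(f)$. We show that $f$ has a finite non-zero number of ergodic measures of maximal entropy if $h_\infty(f)<\htop(f)<\infty$. With no differentiability assumption, $h_\infty(f)$ is at most the entropy of the critical set plus the local entropy. For a $C^r$ map, it is at most $1/r$ times the expansion rate on the postcritical set. This strengthens the existence theorems of Buzzi--Ruette and of Burguet. The first bound is optimal for all values of its two terms, the local entropy being positive. In particular, we obtain mixing $C^r$ counterexamples to the conjecture of Buzzi and Ruette that a maximal measure exists whenever the topological entropy exceeds the local entropy.
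\end{abstract}

\section{Introduction}

Let $f\colon[0,1]\to[0,1]$ be continuous. Put
$$B(x,n,\epsilon)=\{y\mid |f^ky-f^kx|\leq\epsilon\text{ for }0\leq k<n\},$$
and let $N(\epsilon,n,S)$ be the least number of such balls needed to cover a set $S$. We use the growth rates
\begin{align*}
\htop(S,f)&=\lim_{\epsilon\to0}\limsup_{n\to\infty}\tfrac1n\log N(\epsilon,n,S),\\
h(\mu,f,\epsilon)&=\limsup_{n\to\infty}\tfrac1n\log\min_{\mu(Y)\geq1/2}N(\epsilon,n,Y),\\
\hloc(f,\epsilon)&=\lim_{\delta\to0}\limsup_{n\to\infty}\tfrac1n\log\sup_xN(\delta,n,B(x,n,\epsilon)),
\end{align*}
where $\mu$ is an ergodic invariant probability measure and $\htop(\emptyset,f)=0$. The topological entropy is $\htop(f)=\htop([0,1],f)$. As $\epsilon\to0$, the second rate tends to the metric entropy $h(\mu)$ \cite{Katok}. The limit of the third is the {\em local entropy} $\hloc(f)$, also called tail entropy \cite{Mis}. Covering $Y$ in two steps gives
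\begin{equation}\label{eq:tail}
h(\mu)\leq h(\mu,f,\epsilon)+\hloc(f,\epsilon).
\end{equation}

An invariant probability measure is {\em maximal} if its entropy is $\htop(f)$. Such measures exist for piecewise monotonic maps \cite{Hof} and for $C^\infty$ maps \cite{New,Buz}. They may fail to exist for $C^r$ maps with $r$ finite \cite{Buz,Rue}.

\medbreak
Two sufficient conditions cover part of the remaining ground. The {\em critical set} $C(f)$ is the complement of the set of points near which $f$ is strictly monotonic. Buzzi and Ruette \cite{BR} proved that a $C^1$ map satisfying
\begin{equation}\label{eq:BR}
\htop(f)>\htop(C(f),f)+\hloc(f)
\end{equation}
has a finite non-zero number of ergodic maximal measures, and only one if it is transitive. Burguet \cite{Bur1} (see also \cite{Bur2}) then obtained existence and finiteness for $C^r$ maps, $r>1$, such that
\begin{equation}\label{eq:Bu}
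\htop(f)>R(f)/r,\qquad\text{where } R(f)=\lim_{n\to\infty}\tfrac1n\log^+\|(f^n)'\|_\infty.
\end{equation}
Buzzi and Ruette asked whether (\ref{eq:BR}) is optimal when the critical set has positive entropy. They conjectured that $\htop(f)>\hloc(f)$ is enough for existence, for every continuous map.

We give a single criterion, valid for continuous maps, which contains both conditions. We then answer the question and disprove the conjecture.

\medbreak
Let $L_n(x)$ be the largest open subinterval of $(0,1)$ containing $x$ on which $f^n$ is injective. Let $\rho_n(x)$ be the distance from $f^nx$ to the endpoints of $f^n(L_n(x))$, with $\rho_n(x)=0$ if there is no such interval.

\medbreak\noindent
{\bf Definition }{\it For an invariant measure $\mu$, put $\rho(\mu)=\inf_{n\geq1}\int\rho_n\,d\mu$. The entropy at infinity of $f$ is
$$h_\infty(f)=\lim_{\epsilon\to0}\ \sup\{h(\mu)\mid\mu\text{ ergodic},\ \rho(\mu)<\epsilon\}\qquad(\sup\emptyset=0).$$}

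\noindent
{\bf Theorem \ref{theo:main} }{\it Let $f$ be a continuous interval map with $h_\infty(f)<\htop(f)<\infty$. Then $f$ has a finite non-zero number of ergodic maximal measures, and exactly one if it is transitive. Moreover, ergodic measures whose entropies tend to $\htop(f)$ can accumulate only on ergodic maximal measures.}
\medbreak

To apply this we need upper bounds on $h_\infty(f)$. Define
$$\Omega=\overline{\bigcup_{n\geq0}f^n(C(f)\cup\{0,1\})},\qquad R_\Omega(f)=\lim_{n\to\infty}\tfrac1n\max_{x\in\Omega}\log^+|(f^n)'(x)|,$$
the latter for $C^1$ maps. The limit exists by subadditivity.

\medbreak\noindent
{\bf Theorem \ref{theo:bounds} }{\it Every continuous interval map satisfies $h_\infty(f)\leq\htop(C(f),f)+\hloc(f)$. If $f$ is $C^r$ for a real $r>1$, then also $h_\infty(f)\leq R_\Omega(f)/r$.}

\medbreak\noindent
{\bf Corollary }{\it The conclusions of Theorem \ref{theo:main} hold for every {\em continuous} map satisfying {\rm(\ref{eq:BR})}, and for every $C^r$ map, $r>1$, with $\htop(f)>R_\Omega(f)/r$.}
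\medbreak

Indeed, $\htop(f)$ is finite in both cases: by (\ref{eq:tail}) in the first, and because $f$ is Lipschitz in the second.

\medbreak\noindent
{\it Remark.} The first case removes all smoothness from the theorem of \cite{BR}. The second improves (\ref{eq:Bu}), since $R_\Omega(f)\leq R(f)$ ignores the expansion away from $\Omega$. Even among $C^r$ maps, Theorem \ref{theo:main} applies to some which satisfy neither (\ref{eq:BR}) nor (\ref{eq:Bu}); see Remark \ref{rem:strict}. For smooth maps of large entropy, results of the same type as its last assertion are due to Delplanque and Li \cite{DL1,DL2}.

\medbreak
The sum in (\ref{eq:BR}) cannot be lowered:

\medbreak\noindent
{\bf Theorem \ref{theo:examples} }{\it For every integer $r\geq1$ and all reals $a\geq0$, $b>0$, there is a $C^r$ interval map $f$ without maximal measure such that
$$\htop(C(f),f)=a,\qquad\hloc(f)=b,\qquad\htop(f)=a+b.$$
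Its critical set has a single accumulation point. If $b\geq3$, then $f$ can be chosen topologically mixing.}
\medbreak

Any $a>0$ gives a counterexample to the conjecture of \cite{BR}, and the ratio $\htop(f)/\hloc(f)$ can be arbitrarily large. The value $b=0$ must be excluded, because a maximal measure then always exists \cite{Mis}.

\medbreak
Several of our tools come from earlier work. The number $h_\infty(f)$ is modelled on the entropy at infinity of countable Markov shifts (see \cite{GS,BR,ITV}), and $\rho(\mu)$ quantifies Keller's notion of liftability \cite{Kel}. In place of the Markov diagram we use first returns in the natural extension, in the spirit of \cite{Bru,Dob}. The first bound of Theorem \ref{theo:bounds} adapts the shadowing argument of \cite{BR}. The second combines a counting lemma of Downarowicz and Maass \cite{DM} with Ruelle's inequality, as Burguet does. The examples of \cite{Buz,Rue} send many oscillations close to one fixed point; ours spread them over exponentially many orbits.

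\subsection*{Outline of the paper}
Section \ref{sec:induced} codes invariant measures by full shifts on countable alphabets. Section \ref{sec:infinity} bounds the entropy at infinity. The main theorem is proved in Section \ref{sec:existence}, and the examples are built in Section \ref{sec:examples}.

\section{The induced shifts}\label{sec:induced}

Here $f$ is any continuous interval map. Its natural extension is the shift $\hat f$ on the space of full orbits $\hat x=(x_n)_{n\in\mathbb Z}$, and $\hat\mu$ is the lift of an invariant measure $\mu$. A non-atomic ergodic measure gives no mass to the set of periodic points.

\subsection{Branches and loops}

\begin{lemma}\label{lem:generator}
Let $T$ be defined on a countable union of disjoint open intervals, and be continuous and injective on each of them. Let $\xi$ be a $T$-invariant probability giving no mass to the set of periodic points. Then $\xi$-almost every point is determined by its itinerary through these intervals.
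\end{lemma}

\begin{proof}
The points with a given itinerary form an interval $J$, and only countably many of these intervals are non-degenerate. So it suffices to show that $\xi(J)=0$. Otherwise, by recurrence, the itinerary has some period $n$, and $T^{2n}$ is an increasing self-map of $J$. Almost every point of $J$ is recurrent for this map, hence fixed, a contradiction.
\end{proof}

Fix a finite set $Z$ with $f(Z)\subset Z$. A {\em $Z$-interval} is an open interval bounded by two consecutive points of $Z$. Let $U,U'$ be $Z$-intervals. A {\em branch from $U$ to $U'$ of order $n\geq1$} is an open interval $V\subset U$ which $f^n$ maps homeomorphically onto $U'$. The order is part of the data. If $U'=U$, we call $V$ a {\em loop} of $U$.

An interval which some iterate maps into $U'$ avoids $Z$. Therefore it is contained in $U$ as soon as it meets $U$. In particular, if two loops $V,V'$ of $U$, of orders $n\leq n'$, intersect, then $f^nV'\subset U$. Hence $V'\subset V$, and $f^nV'$ is a loop if $n<n'$.

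Call a loop {\em primitive} if it lies in no loop of smaller order. The primitive loops $V_i$, $i\in\mathcal A$, are pairwise disjoint. Let $n_i$ be their orders, and let $F=f^{n_i}$ on $V_i$. For a non-empty word $w$ over $\mathcal A$, the points whose $F$-itinerary begins with $w$ form a loop $V_w$, whose order $n_w$ is the sum of the orders of the letters. By induction on the order, every loop is obtained in this way from exactly one word.

Let $\hat U$ be the set of $\hat x$ such that, for all $n\geq1$, the point $x_{-n}$ lies in an open interval mapped homeomorphically onto $U$ by $f^n$. Composing homeomorphisms shows that, for $\hat x\in\hat U$ and $k\geq1$,
\begin{equation}\label{eq:markov}
\hat f^k\hat x\in\hat U'\iff x_0\text{ lies in a branch from $U$ to $U'$ of order }k.
\end{equation}
We say that $\mu$ {\em lifts to $U$} if it is ergodic, non-atomic and $\hat\mu(\hat U)>0$. By (\ref{eq:markov}), the first return map to $\hat U$ is $\hat f^{n_i}$ on $\{x_0\in V_i\}$. Under the normalized restriction of $\hat\mu$ to $\hat U$, let $\xi$ be the law of $x_0$, and let $P$ be the law of the itinerary in $\mathcal A^{\mathbb Z}$. We write $P[w]=\xi(V_w)$.

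\begin{proposition}\label{prop:lift}
The map $\mu\mapsto P$ is a bijection from the measures lifting to $U$ onto the non-atomic ergodic measures of the shift $\mathcal A^{\mathbb Z}$ with $\tau:=\sum_in_iP[i]<\infty$. One has $\tau=1/\hat\mu(\hat U)$ and $h(P)=\tau h(\mu)$. For continuous $\varphi$,
\begin{equation}\label{eq:spread}
\tau\int\varphi\,d\mu=\sum_i\int_{V_i}\sum_{k<n_i}\varphi\circ f^k\,d\xi.
\end{equation}
\end{proposition}

\begin{proof}
Since $\xi\ll\mu$, Lemma \ref{lem:generator} applies to $F$. So the forward itinerary determines $x_0$ almost surely, and the two-sided itinerary determines $\hat x$. The first return map is thus isomorphic to the shift with the measure $P$, and the formulas are those of Kac and Abramov.

For all but countably many one-sided sequences, $\bigcap_kV_{i_0\dots i_k}$ is a single point. Indeed, only countably many of these intersections are non-degenerate. If one is empty, the intervals shrink to an endpoint of a loop, and each such endpoint arises from at most two sequences. Hence $P$ determines $\xi$, and so $\mu$.

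Conversely, given a non-atomic ergodic $P$, almost every sequence defines in this way a point of $\hat U$. If $\tau<\infty$, spreading the resulting measure over the times $0\leq k<n_i$ and normalizing gives a non-atomic ergodic measure of $\hat f$. By (\ref{eq:markov}), it induces $P$.
\end{proof}

\begin{lemma}\label{lem:link}
Suppose there are branches from $U$ to $U'$ and from $U'$ to $U$. Then there is a word $w$ such that $\hat\mu(\hat U')\geq\hat\mu(\hat U)P[w]$ for every $\mu$ lifting to $U$.
\end{lemma}

\begin{proof}
Composing the two branches gives a loop $V_w$ contained in the first one. Apply (\ref{eq:markov}).
\end{proof}

\subsection{Entropy of the lifted measures}

Put $\Phi_U(t)=\sum_ie^{-tn_i}$ and $\Delta(p,q)=p\log(p/q)-p+q$. The function $\Delta$ is non-negative and vanishes only for $p=q$.

\begin{lemma}\label{lem:gibbs}
If $0<\htop(f)<\infty$, then $\Phi_U(\htop(f))\leq1$. Whenever $\Phi_U(t)\leq1$ and $\mu$ lifts to $U$, one has, for all $k\geq1$,
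\begin{equation}\label{eq:gibbs}
\sum_{w\in\mathcal A^k}\Delta(P[w],e^{-tn_w})+1-\Phi_U(t)^k\leq k\tau\,(t-h(\mu)).
\end{equation}
\end{lemma}

\begin{proof}
If $\Phi_U(\htop(f))>1$, then for some $t>\htop(f)$ finitely many of the numbers $e^{-tn_i}$ add up to $1$. The Bernoulli measure with these weights corresponds to a measure of entropy $t$, which is absurd.

The left side of (\ref{eq:gibbs}) equals $k\tau t+\sum_wP[w]\log P[w]$, and $-\sum_wP[w]\log P[w]\geq kh(P)=k\tau h(\mu)$.
\end{proof}

\section{Entropy at infinity}\label{sec:infinity}

We now estimate the entropy of measures for which $\rho(\mu)$ is small. The functions $\rho_n$ are Borel, and $f(L_{n+1}(x))\subset L_n(fx)$ gives $\rho_{n+1}\leq\rho_n\circ f$. Hence $\rho_n(x_{-n})$ decreases to a limit $\hat\rho(\hat x)$, and
\begin{equation}\label{eq:rho}
\rho(\mu)=\lim_{n\to\infty}\int\rho_n\,d\mu=\int\hat\rho\,d\hat\mu.
\end{equation}

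\begin{theorem}\label{theo:bounds}
Let $f$ be a continuous interval map.
\begin{enumerate}
\item $h_\infty(f)\leq\htop(C(f),f)+\hloc(f)$.
\item If $f$ is $C^r$, $r>1$, then $h_\infty(f)\leq R_\Omega(f)/r$.
\end{enumerate}
\end{theorem}

\subsection{Continuous maps}

Given $\delta>0$, let $C_*$ be a finite set containing $0$ and $1$, with gaps of length at most $\delta$. Put $C=C(f)\cup C_*$. The next lemma does, by uniform continuity alone, the work done by Ruelle's inequality in \cite{BR}.

\begin{lemma}\label{lem:shadow}
For every $L$ there is $\eta>0$ with the following property. If $\rho_n(x)<\eta$, then $f^sx\in B(c,n+L-s,\delta)$ for some $0\leq s<n$ and $c\in C$.
\end{lemma}

\begin{proof}
Choose $\eta$ so that $|y-z|<\eta$ implies $|f^jy-f^jz|\leq\delta$ for $0\leq j\leq L$. If $f^sx\in C$ for some $s<n$, take $c=f^sx$.

Otherwise, let $J$ be the component containing $x$ of the open set $\{y\mid f^jy\notin C\text{ for }0\leq j<n\}$. The intervals $f^jJ$, $j<n$, have length at most $\delta$, and $J\subset L_n(x)$. So $J$ has an endpoint $e$ with $|f^ne-f^nx|\leq\rho_n(x)<\eta$. The orbits of $e$ and $x$ stay $\delta$-close up to time $n+L$, and $f^se\in C$ for some $s<n$.
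\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:bounds}(i)]
We may assume that $a=\htop(C(f),f)=\htop(C,f)$ is finite. Fix $\delta,\gamma>0$. Let $\phi(u)=-u\log u-(1-u)\log(1-u)$. Take $L\geq4$ so large that
$$N(\delta,\ell,C)\leq e^{(a+\gamma)\ell}\ \text{ for all }\ell\geq L,\qquad\phi(2/L)+\tfrac1L\log\#C_*\leq\gamma.$$
Let $\eta$ be given by Lemma \ref{lem:shadow}, and let $\mu$ be ergodic with $\rho(\mu)<\eta/L$. Then $\mu(\rho_n\geq\eta)<1/L$ for some $n$.

Call a time $t\geq1$ {\em exceptional} for $x$ if $t<n+L$ or $\rho_n(f^{t-n-L}x)\geq\eta$. For large $T$, the points with at most $T/L$ exceptional times in $[1,T]$ form a set $Y_T$ of measure at least $1/2$. If $t$ is not exceptional, the lemma gives $t'\in[0,t-L]$ and $c\in C$ with $f^{t'}x\in B(c,t-t',\delta)$.

For $x\in Y_T$, cut $[0,T)$ into blocks from right to left, starting at $t=T$.
\begin{itemize}
\item If $t$ is exceptional, cut off $[t-1,t)$ and record a point of $C_*$ within $\delta$ of $f^{t-1}x$.
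\item Otherwise, cut off $[t',t)$ and record a ball containing $c$, from a fixed minimal cover of $C$ by balls $B(\cdot,t-t',\delta)$.
\end{itemize}
Then continue from the left end of the block. There are at most $T/L$ blocks of each kind, hence at most $e^{T\phi(2/L)}$ subdivisions. Each subdivision allows at most $(\#C_*)^{T/L}e^{(a+\gamma)T}$ records. Two points with the same subdivision and record stay $4\delta$-close during $[0,T)$. Therefore $h(\mu,f,4\delta)\leq a+2\gamma$.

By (\ref{eq:tail}), $h_\infty(f)\leq a+2\gamma+\hloc(f,4\delta)$. Let $\gamma,\delta\to0$.
\end{proof}

\subsection{Smooth maps}

We use Ruelle's inequality \cite{Ruelle}: if $f$ is $C^1$ and $\mu$ is ergodic with $h(\mu)>0$, then $h(\mu)\leq\int\log|f'|\,d\mu$. We also need a local form of the counting lemma of \cite{DM}.

\begin{lemma}\label{lem:count}
Let $g$ be $C^r$, $r>1$. There is $\eta>0$ such that, for every interval $J$ of length at most $\eta$ and every $k\geq0$, the set $J\cap\{|g'|\geq e^{-k}\}$ meets at most $2re^{k/(r-1)}$ components of $\{g'\neq0\}$.
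\end{lemma}

\begin{proof}
Let $s=r-1$ and $m=\lceil s\rceil$. If an interval of length $\ell$ contains $m$ zeros of $g'$, then each of $g',\dots,g^{(m)}$ vanishes somewhere in it. Since $g^{(m)}$ is H\"older of exponent $s-m+1$, it follows that $|g'|\leq A\ell^s$ there, with $A$ depending only on $g$.

Choose $\eta$ with $A\eta^s<1$, and cut $J$ into $\lceil e^{k/s}\rceil$ equal pieces. A piece on which $|g'|$ reaches $e^{-k}$ has fewer than $m$ zeros, so it meets at most $m\leq r$ components.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:bounds}(ii)]
Fix $p\geq1$ and put $g=f^p$. Let $\mathcal E$ be a partition of $[0,1]$ into $M$ intervals of length $1/M\leq\eta$, with $\eta$ as in Lemma \ref{lem:count}. Let $\mathcal Q$ be the family of components of $(0,1)\cap\{g'\neq0\}$.

Let $\mu$ be $f$-ergodic with $h(\mu)>0$, and put $k(x)=\lceil\log^+(1/|g'(x)|)\rceil$. Ruelle's inequality gives
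$$\bar k:=\int k\,d\mu\leq1+\int\log^+|g'|\,d\mu-ph(\mu).$$
In particular, $\mathcal Q$ is a partition modulo $\mu$. A random variable with values in $\{0,1,\dots\}$ and mean $\bar k$ has Shannon entropy at most $1+\log(1+\bar k)$. Conditioning on $k$ and using Lemma \ref{lem:count}, we get
$$H_\mu(\mathcal Q\mid\mathcal E)\leq1+\log(1+\bar k)+\log(2r)+\frac{\bar k}{r-1}.$$
So $\mathcal Q$ has finite entropy, and it generates by Lemma \ref{lem:generator}. With $\mathcal Q^n=\bigvee_{j<n}g^{-j}\mathcal Q$, we have for all $n$
$$ph(\mu)\leq H_\mu(g^{-n}\mathcal Q\mid\mathcal Q^n)\leq H_\mu(g^{-n}\mathcal E\mid\mathcal Q^n)+H_\mu(\mathcal Q\mid\mathcal E).$$

The atom $J$ of $\mathcal Q^n$ containing $x$ is an interval inside $L_{np}(x)$. If $\rho_{np}(x)<1/M$, then $g^nx$ is at distance less than $1/M$ from an endpoint of $g^nJ$. It thus lies in one of at most six elements of $\mathcal E$ determined by $J$. Hence
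$$H_\mu(g^{-n}\mathcal E\mid\mathcal Q^n)\leq\log12+\mu(\rho_{np}\geq1/M)\log M.$$
Letting $n\to\infty$ and using (\ref{eq:rho}),
\begin{equation}\label{eq:smooth}
ph(\mu)\leq\rho(\mu)M\log M+1+\log(24r)+\log(1+\bar k)+\frac{\bar k}{r-1}.
\end{equation}

The map $f^n$ sends the endpoints of $L_n(x)$ into $\Omega$, and $f^nx\in\Omega$ when $L_n(x)$ does not exist. So $\operatorname{dist}(f^nx,\Omega)\leq\rho_n(x)$, and $\int\operatorname{dist}(\cdot,\Omega)\,d\mu\leq\rho(\mu)$.

Assume $h_\infty=h_\infty(f)>0$. Take ergodic measures $\mu_j$ with $\rho(\mu_j)\to0$ and $h(\mu_j)\to h_\infty$. Their accumulation points are carried by $\Omega$, so
$$\limsup_j\int\log^+|g'|\,d\mu_j\leq\Lambda_p:=\max_\Omega\log^+|g'|.$$
Now (\ref{eq:smooth}) yields
$$ph_\infty\leq1+\log(24r)+\log(2+\Lambda_p)+\frac{1+\Lambda_p-ph_\infty}{r-1}.$$
Dividing by $p$ and letting $p\to\infty$ gives $(r-1)h_\infty\leq R_\Omega(f)-h_\infty$.
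\end{proof}

\section{Existence of maximal measures}\label{sec:existence}

We first show that finitely many induced shifts capture, uniformly, all measures of large entropy. We use the theorem of Coven and Hedlund \cite{CH}: the recurrent points of a continuous interval map lie in the closure of its periodic points.

\begin{proposition}\label{prop:finite}
Let $h_0>h_\infty(f)$. There are a finite invariant set $Z$ and $c>0$ such that every ergodic $\mu$ with $h(\mu)>h_0$ satisfies $\hat\mu(\hat U)\geq c$ for some $Z$-interval $U$.
\end{proposition}

\begin{proof}
These measures are non-atomic, and there is $\epsilon>0$ such that they all satisfy $\rho(\mu)\geq3\epsilon$. Since $\hat\rho\leq1$, (\ref{eq:rho}) gives $\hat\mu(\hat\rho>\epsilon)\geq2\epsilon$.

Cover $[0,1]$ by $M$ closed intervals of length at most $\epsilon$. For each of them, $J$, that contains periodic points, let $\alpha_J$ and $\beta_J$ be the infimum and supremum of these points. By \cite{CH}, every invariant measure is carried by $\bigcup_J[\alpha_J,\beta_J]$.

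There is a periodic point $\alpha'_J\in J$ such that $[\alpha_J,\alpha'_J]$ has mass at most $\epsilon/(2M)$ for every non-atomic invariant probability. If $\alpha_J$ is periodic, take $\alpha'_J=\alpha_J$. If not, then for each $n$ it has a neighbourhood disjoint from its first $n$ preimages, and such a neighbourhood has mass at most $1/(n+1)$. Choose $\beta'_J$ in the same way, and let $Z$ be the union of the orbits of all the points $\alpha'_J,\beta'_J$.

The $Z$-intervals of length at most $\epsilon$ have total $\mu$-measure at least $1-\epsilon$. If $x_0$ lies in such an interval $U$ and $\hat\rho(\hat x)>\epsilon$, then $\hat x\in\hat U$. Hence $\sum_U\hat\mu(\hat U)\geq\epsilon$, and the number of $Z$-intervals is finite.
\end{proof}

\begin{theorem}\label{theo:main}
Let $f$ be a continuous interval map with $h_\infty(f)<\htop(f)<\infty$.
\begin{enumerate}
\item The ergodic maximal measures form a finite non-empty set.
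\item If $f$ is transitive, this set has one element.
\item If $\mu_m$ are ergodic and $h(\mu_m)\to\htop(f)$, then every weak-$*$ accumulation point of $(\mu_m)$ belongs to this set.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $h=\htop(f)$ and $q_w=e^{-hn_w}$. Fix $h_0\in(h_\infty(f),h)$, and let $Z,c$ be given by Proposition \ref{prop:finite}.

\medbreak
(i) By the variational principle there are ergodic measures $\mu_m$ with $h(\mu_m)\to h$. Any such sequence has a subsequence along which $\hat\mu_m(\hat U)\geq c$ for one fixed $U$, that is, $\tau_m\leq1/c$. Lemma \ref{lem:gibbs} then gives
\begin{equation}\label{eq:limit}
\Phi_U(h)=1,\qquad\sum_i\Delta(P_m[i],q_i)\to0,\qquad P_m[w]\to q_w\ \text{ for every word }w.
\end{equation}
By Fatou's lemma, $\tau=\sum_in_iq_i\leq1/c$. The Bernoulli measure with weights $q_i<1$ is non-atomic and has entropy $h\tau$. By Proposition \ref{prop:lift}, it corresponds to an ergodic maximal measure $\mu_U$.

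Every ergodic maximal measure $\mu$ lifts to some $Z$-interval. For any $U$ to which it lifts, (\ref{eq:gibbs}) forces $\Phi_U(h)=1$ and $P[w]=q_w$ for all $w$, so $\mu=\mu_U$. This proves finiteness.

\medbreak
(ii) Let $\mu_U$ and $\mu_{U'}$ be ergodic maximal measures. It is enough to find a branch from $U$ to $U'$. Indeed, by symmetry and Lemma \ref{lem:link}, $\mu_U$ then lifts to $U'$, so $\mu_U=\mu_{U'}$.

Let $J$ be a non-degenerate interval. By transitivity, $\bigcup_nf^nJ$ is dense and is a finite union of intervals, so its complement is finite. Thus almost every point, for the measure $\xi$ induced by $\mu_{U'}$, is interior to some $f^nJ$. The loops of $U'$ containing a typical point shrink to it, so some iterate of $J$ contains $U'$. Likewise, some iterate of $J$ contains $U$. Consequently there are a compact set $A\subset U'$ and integers $0<k<\ell$ with
$$f^kA\subset U,\qquad f^\ell A\supset U'.$$
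These iterates need not be monotonic anywhere on $A$. We obtain monotonicity from a horseshoe of large entropy.

Let $b_n$ be the number of loops of $U'$ of order $n$, which is finite by uniform continuity. Since $\sum_nb_ne^{-hn}=\sum_{j\geq1}\Phi_{U'}(h)^j=\infty$, we have $\limsup\frac1n\log b_n\geq h$. As $V$ runs over these $b_n$ loops, the sets $V\cap f^{-n}A$ are compact and disjoint, and each covers $U'$ under $f^{n+\ell}$. The set $\Lambda$ of points whose $f^{n+\ell}$-orbit stays in their union therefore factors onto the full $b_n$-shift. So $\Lambda$ carries an $f^{n+\ell}$-ergodic measure $\nu$ of entropy at least $\log b_n-1$.

The measure $\mu=\frac1{n+\ell}\sum_{t<n+\ell}f^t_*\nu$ is $f$-ergodic, with $h(\mu)\geq(\log b_n-1)/(n+\ell)$. Choose $n$ so that $h(\mu)>h_0$ and $\ell/(n+\ell)<c$. Then $\hat\mu(\hat U'')\geq c$ for some $Z$-interval $U''$, and the terms with $t\geq n$ cannot supply this mass. Hence there are $0\leq t<n$ and a full orbit $\hat x$ such that $\hat f^t\hat x\in\hat U''$ and $x_{j(n+\ell)}\in\Lambda$ for all $j\in\mathbb Z$.

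Let $V$ be the loop of order $n$ containing $x_0$. Then $f^tV$ is a branch from $U''$ to $U'$, so $\hat f^n\hat x\in\hat U'$ by (\ref{eq:markov}). On the other hand $x_{-\ell}\in A$, so $x_{k-\ell}\in U$. By the definition of $\hat U'$, this last point lies in a branch from $U$ to $U'$.

\medbreak
(iii) For a $Z$-interval $U$, let $a_n=\#\{i\mid n_i=n\}$. We claim that $\limsup\frac1n\log a_n<h$. If not, the uniform Bernoulli measures on $\{i\mid n_i=n\}$ give, along a subsequence, measures $\nu_n$ with $h(\nu_n)\to h$ and $\hat\nu_n(\hat U)=1/n$. Along a further subsequence, $\hat\nu_n(\hat U')\geq c$ for a fixed $U'$, and the measures $P'_n$ induced on $U'$ satisfy (\ref{eq:limit}). By ergodicity and (\ref{eq:markov}), there are branches between $U$ and $U'$ in both directions. Lemma \ref{lem:link} gives a word $w$ with $1/n\geq cP'_n[w]$. The right side has a positive limit, a contradiction.

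Now take $\mu_m$ and $U$ as in (\ref{eq:limit}). It suffices to prove that $\mu_m\to\mu_U$. By the claim, $\sum_iq_ie^{\gamma n_i}<\infty$ for some $\gamma>0$. The inequality $py\leq\Delta(p,q)+qe^y$ gives, for every finite $\mathcal B\subset\mathcal A$,
$$\limsup_m\ \gamma\sum_{i\notin\mathcal B}n_iP_m[i]\leq\sum_{i\notin\mathcal B}q_ie^{\gamma n_i}.$$
So $\tau_m\to\tau$, and the tails of the series (\ref{eq:spread}) are uniformly small.

Let $\xi$ be induced by $\mu_U$. Every open set contains a disjoint union of loops with the same $\xi$-measure, and $\xi_m(V_w)\to\xi(V_w)$. Hence $\xi_m\to\xi$ weakly. As $\xi$ has no atom, each term of (\ref{eq:spread}) converges. Thus $\mu_m\to\mu_U$.
\end{proof}

\section{Maps without maximal measure}\label{sec:examples}

It remains to show that (\ref{eq:BR}) is optimal.

\begin{theorem}\label{theo:examples}
Let $r\geq1$ be an integer, $a\geq0$ and $b>0$. There is a $C^r$ interval map $f$ without maximal measure, whose critical set has a single accumulation point, such that $\htop(C(f),f)=a$, $\hloc(f)=b$ and $\htop(f)=a+b$. If $b\geq3$, it can be chosen topologically mixing.
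\end{theorem}

Until Section \ref{sub:small} we assume $b\geq3$. Put $h=a+b$, $s=1/(r+1)$ and $\lambda=e^{h/s}$. Let $d$ be the odd integer in $[e^a,e^a+2)$. Then $2d+3<9e^a<e^h$.

\subsection{Construction}

Let $\theta(t)$ be the multiple of $\int_0^tu^r(1-u)^r\,du$ with $\theta(1)=1$. A {\em standard lap} is a map from one compact interval onto another obtained from $\theta|_{[0,1]}$ by affine changes of coordinates. Its first $r$ derivatives vanish at both ends.

Cut $[0,1]$ into consecutive closed intervals $I_0,I_1,\dots,I_{d+1},I_\star$. Here $I_0=[0,\kappa]$ and $I_\star=[1-\kappa,1]$, and the others divide $K=[\kappa,1-\kappa]$ equally. On $I_0$, put $f(x)=1-(1-x/\kappa)^{r+1}$, so that $f(x)\geq2x$. On $I_i$, $1\leq i\leq d+1$, let $f$ be a standard lap onto $[0,1]$, decreasing for odd $i$ and increasing for even $i$. Taking $\kappa<1/2$ close enough to $1/2$, we ensure that
\begin{equation}\label{eq:expand}
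|K|\leq1/\lambda,\qquad|f'|\geq\lambda\ \text{ on }K\cap f^{-1}K.
\end{equation}

For a word $v=v_0\dots v_{n-1}$, write $[v]=\bigcap_jf^{-j}I_{v_j}$ and $(v)=\bigcap_jf^{-j}(\inter I_{v_j})$. If $v$ does not contain $\star$, then $[v]$ is an interval which $f^n$ maps homeomorphically onto $[0,1]$. If $v$ contains neither $\star$ nor $0$, this interval has length at most $\lambda^{-n}$.

Choose inductively $d_j\in\{1,d\}$ with $e^{aj}\leq d_1\cdots d_j\leq de^{aj}$. For $m\geq1$ put
$$W_m=\{1^mu_1\dots u_{m^2}\mid2\leq u_j\leq1+d_j\},\qquad W=\bigcup_mW_m.$$
No word of $W$ is a prefix of another. Let $\nu_m$ be the largest odd integer not exceeding $e^{bm^2}$. Then
\begin{equation}\label{eq:number}
\tfrac12e^{hm^2}\leq\nu_m\#W_m\leq de^{hm^2}.
\end{equation}

The intervals $[w]$, $w\in W$, accumulate only at the fixed point $p\in I_1$, and they do so from both sides. Let $E$ be the compact set consisting of their endpoints and of $0,1,p$. For a component $J$ of $[0,1]\setminus E$, put $\nu(J)=\nu_m$ if $J=\inter[w]$ with $w\in W_m$, and $\nu(J)=1$ otherwise.

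We check that $S=\sum_J\nu(J)|J|^s$ is finite. By (\ref{eq:number}), the components $\inter[w]$ contribute at most $d\sum_me^{-hm}$. Next, $E$ is covered by at most $3(d+1)^j$ intervals of length $\lambda^{-j}$: use the cylinders of the words of length $j$ over $\{1,\dots,d+1\}$, and the endpoints of the cylinders of shorter words. So at most $3(d+1)^j$ components are longer than $\lambda^{-j}$. Since $\lambda^s=e^h>d+1$,
$$\sum_J|J|^s\leq\sum_{j\geq1}3(d+1)^j\lambda^{-s(j-1)}<\infty.$$

On $I_\star$ the map goes down from $1$ to $0$, crossing each $J$ exactly $\nu(J)$ times. Precisely, allot to $J$ a subinterval of $I_\star$ of length $\kappa\nu(J)|J|^s/S$, these subintervals being placed in the order opposite to that of the $J$'s. Cut it into $\nu(J)$ equal parts. On these parts, let $f$ be standard laps onto $\overline J$, alternately decreasing and increasing. One point $c_\infty\in I_\star$ is left over, and we set $f(c_\infty)=p$.

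As each $\nu(J)$ is odd, $f$ is continuous, and it is $C^r$ away from $c_\infty$. On a lap over $J$, the $j$-th derivative is $O(|J|^{1-js})$. For $1\leq j\leq r$ this tends to $0$ at $c_\infty$, so $f$ is $C^r$ everywhere. The only accumulation point of $C(f)$ is $c_\infty$.

From now on $I_0$ also counts as a lap. Let $U=\inter I_\star$ and $X=(0,\kappa)\cup U$. The endpoints of the laps and $c_\infty$ are mapped into $E$, and the orbits of the points of $E$ stay in $K\cup\{0,1\}$. Therefore:

\medbreak\noindent
$(*)$ {\it If $T$ is a component of $X$ and $V$ is a component of $f^{-n}T$, then each of $V,\dots,f^{n-1}V$ lies in the interior of a lap, and $f^n\colon V\to T$ is a diffeomorphism.}
\medbreak

A component of $(v\star)$ avoids $E$, so it lies in a single $J$. It lies in $\inter[w]$, $w\in W$, exactly when $v$ begins with $w$. This gives a counting rule:

\medbreak\noindent
$(**)$ {\it Prefixing a letter to $v$ leaves the number of components of $(v\star)$ unchanged, unless the letter is $\star$ and $v$ begins with a word of some $W_m$. In that case the number is multiplied by $\nu_m$.}

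\subsection{Computation of the entropies}

\begin{lemma}\label{lem:nomax}
One has $\htop(f)=h$, and $f$ has no maximal measure.
\end{lemma}

\begin{proof}
The interval $U$ is a $Z$-interval for $Z=\{0,1-\kappa,1\}$. By $(*)$, its primitive loops are the components of the sets $(\star v\star)$, where $v$ is a possibly empty word without $\star$. With $z=e^{-h}$, rule $(**)$ and (\ref{eq:number}) give
$$\Phi_U(h)=\frac{z+\sum_m(\nu_m-1)\#W_m\,z^{1+m+m^2}}{1-(d+2)z}\leq\frac{(d+1)z}{1-(d+2)z}<1.$$

Let $\mu$ be ergodic and non-atomic. If $\mu(U)>0$, then $\mu$ lifts to $U$ by $(*)$, and (\ref{eq:gibbs}) gives $h(\mu)<h$. If $\mu(U)=0$, then $h(\mu)\leq\log(d+2)<h$ by Lemma \ref{lem:generator}.

On the other hand, there are at least $\frac12e^{hm^2}$ primitive loops of order $1+m+m^2$. The uniform Bernoulli measures on them correspond to measures whose entropies tend to $h$.
\end{proof}

\begin{lemma}
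One has $\htop(C(f),f)=a$ and $\hloc(f)=b$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:nomax} and the Corollary, the sum of these two numbers is at least $a+b$. So upper bounds suffice. We use the following fact: an interval on which $f,\dots,f^{n-1}$ are monotonic can be cut into at most $1+n/\delta$ pieces whose images at times $0,\dots,n-1$ have length at most $\delta$.

The words of $W$ have at most $nde^{an}$ distinct prefixes of length $n$, and at most $nde^{an}$ of them are shorter than $n$. So $E$ is covered by $nde^{an}$ intervals as above together with $2nde^{an}+2$ points. Thus $\htop(E,f)\leq a$. Since $f(C(f))\subset E$, we get $\htop(C(f),f)\leq a$.

Next we show that every word $v$ of length $n$ satisfies
\begin{equation}\label{eq:cylinder}
N\bigl(\delta,n,\overline{(v)}\bigr)\leq e^{bn}(1+n/\delta)^2.
\end{equation}
This is clear if $v$ has no $\star$. Otherwise let $v_t$ be its last $\star$. Blocks $\star w$ with $w\in W$ cannot overlap, and $\nu_m\leq e^{b|w|}$ for $w\in W_m$. By $(**)$, the set $(v_0\dots v_t)$ therefore has at most $e^{bt}$ components, and $f,\dots,f^t$ are monotonic on each. Apply the above fact to each component for the times up to $t$, and to $[v_{t+1}\dots v_{n-1}]$ for the later times. As the balls are closed, (\ref{eq:cylinder}) follows.

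Fix $k$. A point lies in at most two sets $[v]$ with $|v|=k$, because an orbit which hits a common endpoint of two intervals $I_i$ stays in $\{0,1\}$ afterwards. By compactness, for small $\epsilon$, every interval of length $2\epsilon$ meets at most two of these sets. So $B(x,n,\epsilon)$ meets at most $2^{\lceil n/k\rceil}$ sets $[v]$ with $|v|=n$. Since $f$ is nowhere locally constant, the sets $\overline{(v)}\subset[v]$ with $|v|=n$ cover $[0,1]$. By (\ref{eq:cylinder}), $\hloc(f,\epsilon)\leq b+\frac1k\log2$. Hence $\hloc(f)\leq b$.
\end{proof}

\subsection{Mixing}

The hyperbolic metric of an interval $(\alpha,\beta)$ has density $\frac1{x-\alpha}+\frac1{\beta-x}$. A diffeomorphism with negative Schwarzian derivative between two intervals does not decrease hyperbolic lengths \cite[Chapter IV]{MS}. On each lap, $f$ is a polynomial of degree at least $2$ whose critical points are all real, so its Schwarzian derivative is negative.

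\begin{lemma}
Every non-degenerate compact interval $D$ has an iterate equal to $[0,1]$.
\end{lemma}

\begin{proof}
The intervals $D_n=f^nD$ are non-degenerate. If one of them contains an endpoint of a lap, a later one contains $0$, and we conclude because $f(x)\geq2x$ on $I_0$. Suppose then, for a contradiction, that each $D_n$ lies in the interior of a lap.

Let $Y=\{y\in X\mid f^2y\geq\kappa\text{ or }f^3y\geq\kappa\}$. This set is compact, since $f^2$ and $f^3$ vanish on $\partial X$. By (\ref{eq:expand}), $D_n\subset X$ for infinitely many $n$. For such an $n$, either $D_n\subset Y$, or both $D_{n+2}$ and $D_{n+3}$ lie in $(0,\kappa)$. If the first case occurred only finitely often, then $D_n\subset(0,\kappa)$ for all large $n$, which is impossible. So $D_n\subset Y$ infinitely often.

Take two such times $n$ and $n'\geq n+3$. Let $T$ be the component of $X$ containing $D_{n'}$, and let $V$ be the component of $f^{-(n'-n)}T$ containing $D_n$. By $(*)$, $V$ has the same itinerary as $D_n$ up to time $3$, so $V\subset Y$. The hyperbolic density of $V$ is therefore at least $\chi=1+\operatorname{dist}(Y,\partial X)$ times that of the component of $X$ containing it.

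Applying the diffeomorphism $f^{n'-n}\colon V\to T$, we see that the hyperbolic length of $D_{n'}$ in $X$ is at least $\chi$ times that of $D_n$. These lengths are thus unbounded, which is impossible for intervals contained in $Y$.
\end{proof}

This proves Theorem \ref{theo:examples} for $b\geq3$.

\subsection{Small local entropy}\label{sub:small}

Let $0<b<3$. Choose $k=2^j$ with $kb\geq3$, and let $g$ be the map built above for $(ka,kb)$. Take a quadratic map $\sigma$ from the first period-doubling cascade, with zero entropy and a cycle of period $k$ whose multiplier lies in $(0,1)$. Let $A$ be a small compact interval around a point of the cycle, such that $A,\dots,\sigma^{k-1}A$ are disjoint and $\sigma^k$ is an increasing diffeomorphism from $A$ into its interior.

Fix a compact interval $A'\subset\inter\sigma^kA$. Take a $C^r$ map $G\colon A\to\sigma^kA$ which equals $\sigma^k$ near $\partial A$, is an orientation-preserving affine copy of $g$ on $A'$, and is strictly increasing on both components of $A\setminus A'$. This is possible because $g(0)=g(1)=0$, $g'(0)>0$, and the first $r$ derivatives of $g$ vanish at $1$. Put $f=(\sigma^{k-1}|_{\sigma A})^{-1}\circ G$ on $A$ and $f=\sigma$ elsewhere. Then $f$ is $C^r$ and $f^k=G$ on $A$. The set $C(f)$ is a copy of $C(g)$, up to finitely many points.

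Before entering $A'$, an orbit first follows $\sigma$, and then returns every $k$ steps to one component of $A\setminus A'$, where $G$ is monotonic. For each $\delta$, the orbit segments of length $n$ in these two stages are covered by $e^{o(n)}$ balls $B(\cdot,n,\delta)$. Splitting orbits at their entrance time in $A'$, we see that the three entropies of $f$ are those of its restriction to $\bigcup_{i<k}f^iA'$. They are thus those of $g$ divided by $k$.

This union also carries every ergodic measure of positive entropy. So a maximal measure for $f$ would give one for $g$. The proof of Theorem \ref{theo:examples} is complete.\qed

\begin{remark}\label{rem:strict}
Let $g_1,g_2$ be the above maps for $(a,b)=(10,3)$ and $(0,10)$. Build $g_3$ similarly, but with a single decreasing lap on $I_\star$, with $13<\log(d+3)<20$ and with $\lambda=e^{20r}$. It is piecewise monotonic, so $h_\infty(g_3)=0$ by Theorem \ref{theo:bounds}(i).

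Place copies of these maps on three disjoint invariant intervals, and join them by increasing pieces into a $C^r$ map $f$. Every non-atomic ergodic measure lives on one of the three intervals, so $h_\infty(f)\leq\max_ih_\infty(g_i)\leq13<\htop(f)<20$. Thus Theorem \ref{theo:main} applies. However, $\htop(C(f),f)+\hloc(f)\geq20$ and $R(f)/r\geq20$, so both (\ref{eq:BR}) and (\ref{eq:Bu}) fail.
\end{remark}

\end{document}
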